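\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjecture}{The Chowla Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Chowla sums and Landau-Siegel zeroes]{Chowla sums and Landau-Siegel zeroes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ denote the Liouville function. Jaskari and Sachpazis bounded the sums $\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)$ in terms of the quality $\eta$ of a Landau-Siegel zero. We give a short, self-contained proof of their theorem. It passes through the boundedness of $\eta$, a recent theorem of OpenAI, which we prove by a simpler argument. The determinant and the non-vanishing lemma in several variables are replaced by the pigeonhole principle and the fact that a non-zero polynomial in one variable has no more roots than its degree.
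\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function. By the prime number theorem, $\lambda$ takes each of its two values with density $1/2$. A conjecture going back to Chowla \cite{chow} predicts the same for products of its shifts.

\begin{conjecture}
If $h_1,\ldots,h_k$ are fixed, distinct, non-negative integers, then
$$C(x):=\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)=o(x)\qquad(x\to\infty).$$
\end{conjecture}

In 2015, Matom\"aki, Radziwi\l\l{} and Tao \cite{mrt} proved this on average over the shifts. The version with logarithmic weights was then obtained by Tao \cite{tao} for $k=2$, and by Tao and Ter\"av\"ainen \cite{odd} for odd $k$. A 2026 preprint of OpenAI \cite{oai2} settles the case $k=2$ of the conjecture itself (see also Lichtman \cite{lich}), while the cases $k\geq 3$ are open.

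A separate line of work starts from a primitive quadratic character $\chi$ modulo $q$ whose $L$-function vanishes at a real point
\begin{equation}\label{beta}
\beta=1-\frac{1}{\eta\log q},\qquad \eta\geq 10.
\end{equation}
One calls $\beta$ a \textit{Landau-Siegel zero} of \textit{quality} $\eta$. In 2010, Germ\'an and K\'atai \cite{gk} used such a zero to bound $\sum_{n\leq x}\lambda(n)\lambda(n+1)$ for $q^{10}\leq x\leq q^{(\log\log\eta)/3}$, and in 2021 Chinis \cite{chi} treated every $k$ in that range. Tao and Ter\"av\"ainen \cite{tt} next proved that
$$C(x)\ll\frac{x}{(\log\eta)^{1/10}}\qquad(q^{1/2+\varepsilon}\leq x\leq q^{\eta^{1/2}}).$$
In 2024, Jaskari and Sachpazis \cite[Theorem 1.1]{js} sharpened this as follows.

\begin{thm}\label{main}
Fix $k\geq 2$, distinct integers $h_1,\ldots,h_k\geq 0$ and $\varepsilon\in(0,1/2)$. There is a constant $c=c(\varepsilon,k)>0$ with the following property. If $\chi$ is a primitive quadratic character modulo $q\geq 2$ and $L(\cdot,\chi)$ has a zero of the form \eqref{beta}, then
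$$\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)\ll\frac{xV}{\eta}+x\exp(-c\sqrt{V\log\eta})$$
whenever $x=q^V$ and $1/2+\varepsilon\leq V\leq\eta$.
\end{thm}

The proof in \cite{js} combines the beta-sieve, Henriot's extension of Shiu's theorem, the Weil bound and Siegel's theorem. A second route opened in October 2026, when OpenAI \cite{oai} proved that
\begin{equation}\label{bounded}
\eta\leq\eta_0\quad\text{for an absolute constant }\eta_0.
\end{equation}
Given \eqref{bounded}, the trivial bound $|C(x)|\leq x$ implies Theorem \ref{main}. On this route all the work lies in \eqref{bounded}, and no cancellation in $C(x)$ is exhibited.

The argument of \cite{oai}, of which Banks \cite{banks} gave an exposition, estimates a determinant over a biquadratic field. It rests on an interpolation lemma in three variables. Kerr \cite{kerr} replaced that lemma by a theorem of Masser, and Guo \cite{guo} gave an explicit elementary proof. The simplest treatment that we know is due to Granville \cite[Section 4]{gran}, who builds on work of Green, van Dijk and Pollack (known to us only through his account). He forms a matrix of derivatives of monomials in two variables over a quadratic ring, proves that it has full rank by reducing it modulo an auxiliary prime, and estimates a maximal minor.

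Our aim is to prove Theorem \ref{main} along the second route, without quoting \eqref{bounded}, and with no determinant, no auxiliary prime and no non-vanishing lemma in several variables. The main step is the following unconditional estimate.

\begin{prop}\label{split}
For every primitive quadratic character $\chi$ modulo $q$,
$$\sum_{\substack{p\leq q^{18}\\ \chi(p)=1}}\frac{\log p}{p}\geq\log q-O(1).$$
\end{prop}

Both statements are proved in Section \ref{final}. We obtain Theorem \ref{main} for every $c>0$ and with an absolute implied constant. The exponents have been chosen for convenience, and the numerical bound for $\eta$ in \cite{gran} is much stronger than ours.

Several of the ingredients are borrowed. Lemma \ref{zero} is classical and plays the same role in \cite[Section 2]{oai}. The idea of ordering monomials by a weight, and then exchanging $X^{pm}$ for $(X^p-Y)^m$ to gain a factor $p^m$, is due to OpenAI \cite{oai}. Its form with derivatives over a quadratic ring, Lemma \ref{frob}, is taken from \cite{gran}. Building an auxiliary form by the pigeonhole principle and studying its first non-zero value is the method of Siegel, Gelfond and Schneider in transcendence theory \cite[Chapter 2]{baker}. Our contribution is to combine these with a weight that is \emph{logarithmic} in one exponent (Lemma \ref{choice}). This reduces the non-vanishing problem to counting the roots of a polynomial in one variable.

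\subsection*{Notation}
From now on, all implied constants are absolute. The letter $p$ denotes a prime and $\Lambda$ is the von Mangoldt function. We write $\partial$ for the operator $\partial/\partial X$ on $\C[X,Y]$.

Put $D=\chi(-1)q$. Then $D$ is not a square, and for odd $p$ the value $\chi(p)$ is the Legendre symbol $(D/p)$ \cite[Chapter 5]{dav}. Let $R=\Z[\sqrt D]\subset\C$. For $\alpha=u+v\sqrt D$ with $u,v\in\Z$, we set
$$\alpha'=u-v\sqrt D\qquad\text{and}\qquad\|\alpha\|=|u|+|v|\sqrt q.$$
The function $\|\cdot\|$ is subadditive and submultiplicative, and $\|\alpha'\|=\|\alpha\|$.

\section{The Core Ideas}
We first describe the argument informally. A zero very close to $1$ forces $\chi(p)=-1$ for most primes up to a fixed power of $q$. For such primes, $\alpha^p\equiv\alpha'\pmod p$ for all $\alpha\in R$. To show that there cannot be so many of them, we construct a non-zero element of $R$ which is not too large and which they all divide to high powers.

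We take an integer combination $T(F)$ of the values $(\partial^rF)(\alpha,\alpha')$, where $\|\alpha\|\leq q^6$, which vanishes on a large rectangle of monomials. Among the monomials on which $T$ does not vanish, we select the one, $X^iY^j$ say, for which
$$j+q^7\log(i+1)$$
is least. Trading a factor $X^p$ for $Y$ lowers this weight as soon as $p$ exceeds roughly $i/q^7$. Hence every factor $X^p$ may be replaced by $X^p-Y$ without altering the value of $T$, and each replacement yields a factor $p$ when $\chi(p)=-1$. If nearly all the primes between $i/q^7$ and $i$ had $\chi(p)=-1$, then $T(X^iY^j)$ would have a divisor of size about $q^{7i}$. But its own size is at most about $q^{6i}$.

For this size bound, $i$ has to be large compared with $j$, and here the logarithm is essential. Counting roots shows only that $T(X^{i_0})\neq0$ for some $i_0<q^{18}$, which may lie far outside the rectangle. Even so, the weight of $X^{i_0}$ is at most $18q^7\log q$. Therefore $j$ is small, and the only way for $X^iY^j$ to escape the rectangle is for $i$ to be large.

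\section{Auxiliary Results}
Besides the estimates of Chebyshev and Mertens,
\begin{equation}\label{cm}
\sum_{p\leq y}\log p\ll y\qquad\text{and}\qquad\sum_{p\leq y}\frac{\log p}{p}=\log y+O(1)\qquad(y\geq1),
\end{equation}
we need three short lemmas. The first one converts the zero $\beta$ into information on primes.

\begin{lem}\label{zero}
If $L(\cdot,\chi)$ has a zero of the form \eqref{beta}, then for $y\geq3$,
$$\frac2e\sum_{\substack{p\leq y\\ \chi(p)=1}}\frac{\log p}{p}\leq\frac{\log q}{2}+\frac{(\log y)^2}{\eta\log q}+O(1).$$
\end{lem}
\begin{proof}
For $1<s\leq 2$, the partial fraction expansion of $L'/L$ \cite[Chapter 12]{dav} gives
$$-\frac{L'}{L}(s,\chi)=\frac{\log q}{2}-\sum_\rho\operatorname{Re}\frac1{s-\rho}+O(1),$$
where $\rho$ runs over the non-trivial zeroes. Every term of the sum is positive, and we keep only $\rho=\beta$. Adding $-\zeta'(s)/\zeta(s)=1/(s-1)+O(1)$, we get
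$$\sum_{n\geq1}\frac{\Lambda(n)(1+\chi(n))}{n^s}\leq\frac{\log q}{2}+\frac1{s-1}-\frac1{s-\beta}+O(1)\leq\frac{\log q}{2}+\frac{1-\beta}{(s-1)^2}+O(1).$$
Take $s=1+1/\log y$. The terms on the left are non-negative, and a prime $p\leq y$ with $\chi(p)=1$ contributes at least $2(\log p)/(ep)$.
\end{proof}

The second one is Siegel's lemma on linear equations.

\begin{lem}\label{box}
Let $N>M\geq1$ and $B\geq1$. Any $M$ linear forms in $N$ variables, with integer coefficients of absolute value at most $B$, have a common zero in $\Z^N\setminus\{0\}$ whose coordinates are at most $(NB)^{M/(N-M)}$ in absolute value.
\end{lem}
\begin{proof}
Let $H=\lfloor(NB)^{M/(N-M)}\rfloor$. On $\{0,\ldots,H\}^N$, each form takes at most $NBH+1\leq NB(H+1)$ values. Since $(NB(H+1))^M<(H+1)^N$, there are two distinct points at which all the forms agree. Their difference is the required zero.
\end{proof}

The third one is the source of the divisibility.

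\begin{lem}\label{frob}
Let $p$ be an odd prime with $\chi(p)=-1$, and let $F$ be a multiple of $(X^p-Y)^m$ in $\Z[X,Y]$. Then $(\partial^rF)(\alpha,\alpha')\in p^mR$ for all $\alpha\in R$ and $r\geq0$.
\end{lem}
\begin{proof}
Let $I$ be the ideal of $\Z[X,Y]$ generated by $p$ and $X^p-Y$. Since $\partial(X^p-Y)=pX^{p-1}$, the product rule shows that $\partial$ maps $I$ into $I$, and then $I^m$ into $I^m$. Thus $\partial^rF\in I^m$. For $\alpha=u+v\sqrt D$, Fermat's little theorem and Euler's criterion give
$$\alpha^p\equiv u^p+v^pD^{(p-1)/2}\sqrt D\equiv\alpha'\pmod{pR}.$$
So evaluation at $(\alpha,\alpha')$ maps $I$ into $pR$, and hence $I^m$ into $p^mR$.
\end{proof}

\section{Preparations for the Proof of Theorem \ref{main}}
In this section $q\geq100$, and the exponents $i,j,r$ are non-negative integers.

\subsection{Constructing the linear form}
Let
$$\cA=\{u+v\sqrt D:\ u,v\in\Z,\ 1\leq u,v\leq q^5\}.$$
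This set consists of $q^{10}$ distinct complex numbers, each with $\|\alpha\|\leq q^6$. The derivative $\partial^r(X^iY^j)$ equals $i(i-1)\cdots(i-r+1)X^{i-r}Y^j$ if $r\leq i$, and it is zero otherwise. Therefore
\begin{equation}\label{entry}
\big\|\big(\partial^r(X^iY^j)\big)(\alpha,\alpha')\big\|\leq q^{18r+6i+6j}\leq q^{6i+24q^8}\qquad(\alpha\in\cA,\ \ i<q^{18},\ \ j,r<q^8).
\end{equation}

\begin{lem}\label{form}
There are integers $a_{\alpha,r}$, not all zero, with $|a_{\alpha,r}|\leq q^{21q^8}$, such that the linear form
$$T(F)=\sum_{\alpha\in\cA}\ \sum_{r<q^8}a_{\alpha,r}\,(\partial^rF)(\alpha,\alpha')\qquad(F\in\C[X,Y])$$
satisfies $T(X^iY^j)=0$ whenever $i<q^9$ and $j<q^8$.
\end{lem}
\begin{proof}
There are $N=q^{18}$ unknowns. Separating the coefficients of $1$ and $\sqrt D$ turns the conditions into $M=2q^{17}$ linear equations over $\Z$. By \eqref{entry}, Lemma \ref{box} applies with $B=q^{6q^9+24q^8}$. It remains to note that $NB\leq q^{7q^9}$ and $M/(N-M)=2/(q-2)\leq3/q$.
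\end{proof}

\subsection{Selecting the monomial}
We fix a form $T$ as in Lemma \ref{form}.

\begin{lem}\label{choice}
There are exponents $i,j$ with $q^9\leq i<q^{18}$ and $j<q^8$ such that $T(X^iY^j)\neq0$, whereas
\begin{equation}\label{lower}
T(X^{i-pt}Y^{j+t})=0\quad\text{for all primes }p>2i/q^7\text{ and integers }1\leq t\leq i/p.
\end{equation}
\end{lem}
\begin{proof}
A non-zero polynomial $f\in\C[X]$ of degree less than $q^{18}$ cannot vanish to order $q^8$ at all $q^{10}$ points of $\cA$. So the linear map $f\mapsto(f^{(r)}(\alpha))_{\alpha\in\cA,\,r<q^8}$ is injective on the polynomials of degree less than $q^{18}$, and by comparing dimensions it is onto. As the $a_{\alpha,r}$ are not all zero, it follows that $T(X^{i_0})\neq0$ for some $i_0<q^{18}$.

Define the weight
$$w(i,j)=j+q^7\log(i+1).$$
Only finitely many pairs have weight below any given bound, so among the pairs with $T(X^iY^j)\neq0$ we may choose one of least weight. Since $q\geq100$, it satisfies
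$$w(i,j)\leq w(i_0,0)\leq18q^7\log q<q^8.$$
Hence $i<q^{18}$ and $j<q^8$, and then Lemma \ref{form} forces $i\geq q^9$. For $p$ and $t$ as in \eqref{lower}, we have $pq^7>i+1$, so that
$$w(i-pt,j+t)-w(i,j)=t+q^7\log\Big(1-\frac{pt}{i+1}\Big)\leq t\Big(1-\frac{pq^7}{i+1}\Big)<0.$$
Now \eqref{lower} follows from the minimality of $w(i,j)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\subsection{Proof of Proposition \ref{split}}
We may assume that $q\geq100$, because the term $O(1)$ covers the smaller moduli. Take $i,j$ from Lemma \ref{choice} and put
$$\xi=T(X^iY^j)\in R\setminus\{0\}.$$
By \eqref{entry} and the bound on the $a_{\alpha,r}$, we have $\|\xi\|\leq q^{18}\cdot q^{21q^8}\cdot q^{6i+24q^8}$. Since $q^8\log q\leq q^9\leq i$, this gives
\begin{equation}\label{size}
\log\|\xi\|\leq6i\log q+O(i).
\end{equation}

Let $J=(2i/q^7,i]$. The primes in $J$ exceed $q^2$, so they are odd and have $\chi(p)=\pm1$. Suppose that $p\in J$ and $\chi(p)=-1$, and write $m=\lfloor i/p\rfloor$. By the binomial theorem and \eqref{lower},
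$$T\big(X^{i-pm}Y^j(X^p-Y)^m\big)=\sum_{t=0}^m(-1)^t\binom mtT(X^{i-pt}Y^{j+t})=\xi.$$
Lemma \ref{frob} now shows that $\xi\in p^mR$. Thus, if $\xi=u+v\sqrt D$, the product of all these prime powers $p^m$ divides both $u$ and $v$. As $\xi\neq0$, the product is at most $\|\xi\|$, that is,
$$\sum_{\substack{p\in J\\ \chi(p)=-1}}\Big\lfloor\frac ip\Big\rfloor\log p\leq\log\|\xi\|.$$
By \eqref{cm}, removing the integer parts costs $O(i)$. We insert \eqref{size} and divide by $i$ to obtain
$$\sum_{\substack{p\in J\\ \chi(p)=-1}}\frac{\log p}{p}\leq6\log q+O(1).$$
The same sum over all the primes in $J$ equals $7\log q+O(1)$, again by \eqref{cm}. So the primes in $J$ with $\chi(p)=1$ contribute at least $\log q-O(1)$, and they are all less than $q^{18}$.\qed

\subsection{Concluding the proof}
Let $\chi$ and $\eta$ be as in Theorem \ref{main}. We apply Lemma \ref{zero} with $y=q^{18}$, insert Proposition \ref{split} and divide by $\log q$. The result is
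$$\frac2e\leq\frac12+\frac{324}{\eta}+O\Big(\frac1{\log q}\Big).$$
Since $2/e-1/2>1/5$, it follows that $\eta\leq1620$ once $q$ exceeds an absolute constant $q_0$. There are finitely many characters with $q\leq q_0$. The $L$-function of each is entire and not identically zero, so it has finitely many zeroes in $[0,1)$. Only finitely many values of $\eta$ therefore arise from these characters, and \eqref{bounded} is proved.

Finally, since $V\geq1/2$ and $\eta\leq\eta_0$,
$$\bigg|\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)\bigg|\leq x\leq2\eta_0\cdot\frac{xV}{\eta}.$$
This establishes Theorem \ref{main} throughout the range $1/2+\varepsilon\leq V\leq\eta$, for any $c>0$.\qed

\end{document}
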